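\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}
\newcommand{\eR}{\eta_{\rm R}}
\newcommand{\eS}{\eta_{\rm S}}

\begin{document}

\title{Exact Efficiency of Ordinal Online Fair Division: Ranks, Single Comparisons, and Matching Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much Pareto efficiency must be lost when items arriving online are divided without envy among agents who can only compare items. Values are independent, and the agents have different, unknown distributions. Benad\`e, Halpern, and Psomas placed the best approximation factor between $1/e$ and $(1+\sqrt5)/4$. We close this gap, as a guarantee for an arbitrary number of agents, in both of their feedback models. When each new item is ranked against all earlier ones, the optimal factor is $\eR\approx0.7795$, and \textit{quantile maximization} achieves it. When each new item is compared with a single stored item, the optimal factor is $\eS\approx0.663$, and a new schedule of \textit{graded thresholds} achieves it. Both constants are given by explicit integrals. The matching impossibility results cover every envy-free algorithm, including those that are randomized, adaptive, and asymmetric among agents. We also show that quantile maximization meets the known limit $(1+\sqrt5)/4$ for two agents.
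\end{abstract}

\section{Introduction}
Many resources, such as donated food or transmission slots, must be assigned as soon as they arrive. An efficient assignment exploits the fact that different agents like different items. A fair assignment leaves no agent preferring the bundle of another. If values are random and their distributions are known, the two goals are compatible in the long run \cite{Zeng20}. In practice, however, agents compare items more reliably than they price them.

Comparisons reveal the position of an item in an agent's own distribution, that is, its quantile. Selecting the agent with the largest quantile is known in wireless networks as scheduling based on the cumulative distribution function (CDF) \cite{Park05}, and its per-user throughput is analyzed in \cite{Jin15}. We call this rule quantile maximization (QM). Related work measures ordinal rules by their distortion \cite{Cara26} and uses sequential quantile thresholds to obtain truthful mechanisms \cite{Halpern26}. In repeated resource sharing, the usual benchmark is the utility of an agent's favorite items within its share, which leads to the factor $1-1/e$ \cite{Fikioris}.

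Benad\`e \emph{et al.} \cite{Benade22} introduced online fair division with ordinal feedback. They considered an algorithm that learns the rank of each new item, and one that learns a single comparison with a stored item. For non-identical agents they obtained envy-freeness and a $1/e$-approximation to Pareto efficiency in both models. They also proved that no algorithm exceeds $(1+\sqrt5)/4\approx0.809$. This left the optimal factors open, and it did not show whether ranks are worth more than one comparison.

The closest later work is that of Cs\'oka \cite{Csoka25}, who reports a $1.283$-approximation to Pareto efficiency for a prior-free mechanism in repeated single-good allocation. Our constant $1/\eR$ agrees with this number. We give a self-contained proof of the corresponding guarantee for QM, but claim no priority for the number itself. What we add is that no envy-free ordinal algorithm improves on it, together with the complete solution of the single-comparison model.

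We first reduce the efficiency of a rule to one integral of a concave function, which we call its \textit{profile}. We then find the best profile available with one comparison and realize it for every number of agents. Finally, we prove the \textit{converse}. Its difficulty is that Pareto domination must improve every agent, so an algorithm may protect itself by favoring a few of them. We overcome this with an assignment linear program, whose dual turns any undominated asymmetric algorithm into a single profile.

Section~\ref{sec:model} describes the model. Section~\ref{sec:qm} develops profiles and analyzes QM, and Section~\ref{sec:one} treats single comparisons. Section~\ref{sec:limit} proves optimality. The constants are evaluated in Section~\ref{sec:num}, and Section~\ref{sec:con} concludes.

\section{System Model}\label{sec:model}
There are $n\ge2$ agents with additive utilities and $T$ items that arrive one at a time. Agent $i$ values item $t$ at
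\begin{equation}
v_{i,t}=F_i^{-1}(U_{i,t}),
\end{equation}
where the quantiles $U_{i,t}$ are independent and uniform on $(0,1)$. Each $F_i$ is a CDF on $[0,1]$ that is not a point mass. An agent compares items by their quantiles, which amounts to breaking ties at random. The algorithm knows $n$ and $T$ but not the $F_i$, and it assigns each item irrevocably on arrival. The two feedback models are those of \cite{Benade22}.
\begin{itemize}
\item \textit{Rank feedback} (RF): each agent reports the rank of the new item among all items so far.
\item \textit{Single-comparison feedback} (SCF): each agent has at most one reference item and reports whether the new item is better. The algorithm may then make the new item that agent's reference.
\end{itemize}

Let $V_i$ be the value of agent $i$ for its bundle. The allocation is \textit{envy-free} if no agent values another bundle above its own. It is \textit{$\eta$-Pareto efficient} if no allocation of the same items, even a fractional one, gives every agent at least $V_i/\eta$ and some agent more. An algorithm \textit{attains} $\eta$ for $n$ agents if, for all $F_1,\dots,F_n$, both properties hold with high probability (w.h.p.), meaning with probability tending to one as $T\to\infty$.

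A \textit{rule} is a randomized map from the quantiles $U_1,\dots,U_n$ of one item to an agent. Its \textit{selection curves} are
\begin{equation}
G_i(p)=\Pr\{i\text{ is selected},\ U_i>1-p\}.
\end{equation}
They are nondecreasing and continuous, and the expected utility of agent $i$ is
\begin{equation}\label{eq:util}
\int_0^1G_i(1-F_i(v))\,dv .
\end{equation}
Since only one agent is selected, every set $I$ of agents satisfies Border's inequality \cite{Border91},
\begin{equation}\label{eq:border}
\sum_{i\in I}G_i(p_i)\le1-\prod_{i\in I}(1-p_i).
\end{equation}
A rule is \textit{$\eta$-efficient} if, for all distributions, no rule gives every agent more than $1/\eta$ times its expected utility.

Given entitlements $\alpha_i>0$ that sum to one, QM selects the agent maximizing $U_i^{1/\alpha_i}$. Agent $i$ is then selected with probability $\alpha_i$, and its quantile given selection has CDF $u^{1/\alpha_i}$ \cite{Park05}, \cite[Lemma~1]{Jin15}. Hence
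\begin{equation}\label{eq:qm}
G_i(p)=\alpha_i\bigl[1-(1-p)^{1/\alpha_i}\bigr].
\end{equation}
The online results below use $\alpha_i=1/n$.

\section{Efficiency Characteristics of QM}\label{sec:qm}
The following function governs all of our guarantees and limits.

\begin{definition}[Load Function]
A \textit{profile} is a nondecreasing concave function $\phi$ on $[0,\infty)$ with $0\le\phi(s)\le\min\{s,1\}$. Let $\sigma(u)=\inf\{s:\phi(s)\ge u\}$, with $\inf\emptyset=\infty$. The load function of $\phi$ is
\begin{equation}
\Lambda_\phi(u)=\int_0^u\frac{\sigma(z)}{z}\,dz .
\end{equation}
A rule \textit{realizes} $\phi$ with entitlements $\alpha_i$ if, for all $i$ and $s>0$,
\begin{equation}\label{eq:realize}
G_i\bigl(1-e^{-\alpha_i/s}\bigr)\ge\alpha_i\,\phi(s)/s .
\end{equation}
\end{definition}

Informally, $\Lambda_\phi(u)$ is the largest total entitlement of agents who can all be improved by the factor $1/u$. We need three properties.

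\begin{property}\label{p1}
$\Lambda_\phi(u)/u$ is nondecreasing and at least $1$.
\end{property}
\begin{property}\label{p2}
$H(w)=w\,\sigma(1/w)$ is convex and nonincreasing.
\end{property}
\begin{property}\label{p3}
If $\phi(s)<\sup\phi$, then $\sigma(\phi(s))=s$.
\end{property}
\begin{IEEEproof}
See Appendix~\ref{a:prop}.
\end{IEEEproof}

\begin{theorem}\label{t:load}
If a rule realizes $\phi$ and $\Lambda_\phi(\eta)\le1$, then the rule is $\eta$-efficient.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{a:load}.
\end{IEEEproof}

To pass from one item to $T$ items, say that an algorithm \textit{tracks} a rule if the following holds for all $i,j$ and all distributions. The value of agent $i$ for the bundle of $j$, divided by $T$, converges in probability to $E[v_i\mathbf 1\{j\text{ is selected}\}]$.

\begin{lemma}\label{l:track}
Suppose that a rule is symmetric in the agents, is $\eta$-efficient, and has $G_i(p)>p/n$ for $0<p<1$. Then an algorithm that tracks it attains every $\eta'<\eta$.
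\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{a:track}.
\end{IEEEproof}

We now define the first constant. The function
\begin{equation}\label{eq:J}
J(x)=\int_x^\infty\left(\frac1{t^2}-\frac1{t(e^t-1)}\right)dt
\end{equation}
decreases continuously from $\infty$ to $0$. Let $x_0$ solve $J(x_0)=1$, and put
\begin{equation}
\eR=\frac{1-e^{-x_0}}{x_0}.
\end{equation}

\begin{theorem}\label{t:rank}
QM is $\eR$-efficient for all entitlements. With RF, for every $n$, one algorithm attains every $\eta<\eR$.
\end{theorem}
\begin{IEEEproof}
By \eqref{eq:qm}, QM realizes the profile $\phi_{\rm R}(s)=s(1-e^{-1/s})$. The substitution $z=(1-e^{-t})/t$ gives $\sigma(z)=1/t$ and
\[
\frac{dz}{z}=-\left(\frac1t-\frac1{e^t-1}\right)dt .
\]
Thus $\Lambda_{\phi_{\rm R}}(\eR)=J(x_0)=1$, and Theorem~\ref{t:load} applies.

Online, give item $t$ to an agent with the largest rank $R_{i,t}$, counted from the worst item. Given $U_{i,t}$, the variable $R_{i,t}-1$ is binomial with parameters $t-1$ and $U_{i,t}$. So $R_{i,t}/t-U_{i,t}\to0$ in probability, and the algorithm departs from QM on $o(T)$ items in expectation. It therefore tracks QM, and Lemma~\ref{l:track} applies.
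\end{IEEEproof}

With two agents the same algorithm meets the limit of \cite{Benade22}.

\begin{theorem}\label{t:two}
For $n=2$, the algorithm of Theorem~\ref{t:rank} attains every $\eta<(1+\sqrt5)/4$.
\end{theorem}
\begin{IEEEproof}
Suppose that a rule with curves $A_i$ improves both agents over QM by more than $\rho>\sqrt5-1$. By \eqref{eq:util} and \eqref{eq:qm}, there are $q_i\in[0,1)$ with $A_i(1-q_i)>\rho(1-q_i^2)/2$. Assume $q_2\le q_1$. Inequality \eqref{eq:border} gives $q_1<2/\rho-1$ and $g(q_2)<0$, where
\[
g(q)=\tfrac\rho2(2-q_1^2-q^2)-1+q_1q .
\]
But $g$ is concave, $g(q_1)=(\rho-1)(1-q_1^2)>0$, and $g(0)>(\rho^2+2\rho-4)/(2\rho)>0$. This is a contradiction, and Lemma~\ref{l:track} finishes the proof.
\end{IEEEproof}

\begin{remark}
The guarantee of QM extends to coalitions. Suppose that a coalition of total entitlement $\beta$ divides a fraction $\beta$ of each item among its members. By \eqref{eq:qm}, the functions $G_i/\beta$ satisfy \eqref{eq:realize} for $\phi_{\rm R}$ and the entitlements $\alpha_i/\beta$. The proof of Theorem~\ref{t:load} uses only \eqref{eq:realize} and continuity of these functions. Hence the coalition cannot improve all of its members by more than $1/\eR$.
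\end{remark}

\section{Allocation with a Single Comparison}\label{sec:one}
Under SCF an agent can only say whether its quantile exceeds a threshold. We give different agents different thresholds and let the more selective agents choose first. Decreasing thresholds and constants defined by integral equations are familiar from prophet inequalities \cite{Hill82}. Here they are tuned to the load function.

\subsection{Graded Thresholds}
A \textit{threshold profile} is a function
\begin{equation}\label{eq:tp}
\phi(s)=\int_0^s\bigl(1-e^{-y(z)}\bigr)dz,
\end{equation}
where $y\ge0$ is nonincreasing and $\int_0^\infty y\le1$.

Let $r$ be a continuous, positive, strictly decreasing function on $[0,\infty)$ with $\int_0^\infty r=1$. Take $y$ to be its inverse, extended by zero beyond $r(0)$. By Fubini's theorem, the resulting threshold profile is
\begin{equation}\label{eq:rp}
\phi_r(s)=\int_0^\infty e^{-z}\min\{s,r(z)\}\,dz .
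\end{equation}
Choose $0=z_0<z_1<\dots<z_n=\infty$ so that $r$ has integral $1/n$ on each $[z_{k-1},z_k]$, and set
\begin{equation}
q_k=1-e^{-(z_k-z_{k-1})}.
\end{equation}
The \textit{graded-threshold rule} orders the agents uniformly at random. The agent in position $k$ bids if its quantile exceeds $1-q_k$, and the first bidder is selected. Since $q_n=1$, there is always a bidder.

\begin{lemma}\label{l:graded}
For every $n\ge2$, this rule realizes $\phi_r$ with equal entitlements, and $G_i(p)>p/n$ for $0<p<1$.
\end{lemma}
\begin{IEEEproof}
Position $k$ is reached with probability $e^{-z_{k-1}}$, so
\begin{equation}\label{eq:gcurve}
G_i(p)=\frac1n\sum_{k=1}^ne^{-z_{k-1}}\min\{p,q_k\}.
\end{equation}
We have $\sum_ke^{-z_{k-1}}q_k=1$ and $\min\{p,q_k\}\ge pq_k$, strictly for $k=1$. This proves the second claim.

Now let $p=1-e^{-1/(ns)}$. On $[z_{k-1},z_k]$ the function $\min\{1,r/s\}$ is at most $1$ and has integral at most $1/(ns)$. Since $e^{-z}$ decreases,
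\[
\int_{z_{k-1}}^{z_k}e^{-z}\min\{1,r(z)/s\}\,dz\le e^{-z_{k-1}}\min\{p,q_k\}.
\]
Summing over $k$ gives $\phi_r(s)/s\le nG_i(p)$.
\end{IEEEproof}

\subsection{Optimal Thresholds}
For $\lambda>0$, define
\begin{align}
a_\lambda(t)&=\lambda(e^t-1-t),\qquad f_\lambda(t)=\lambda e^{t-a_\lambda(t)},\\
D(\lambda)&=\frac{\lambda}{1+\lambda}\left(1+\int_0^\infty(1+w)^\lambda e^{-\lambda w}dw\right).\label{eq:D}
\end{align}
The second constant is
\begin{equation}
\eS=\frac{1}{\sup_{\lambda>0}D(\lambda)} .
\end{equation}

\begin{lemma}\label{l:opt}
Every threshold profile satisfies $\Lambda_\phi(\eS)\ge1$. Moreover, there is $\lambda^*\in(1,2)$ such that
\begin{equation}\label{eq:ropt}
r(z)=\eS\int_z^\infty f_{\lambda^*}(t)\,dt
\end{equation}
has integral $1$ and satisfies $\Lambda_{\phi_r}(\eS)=1$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{a:opt}.
\end{IEEEproof}

\subsection{Online Implementation}
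It remains to find reference items with the required quantiles, using only one comparison per item.

\begin{theorem}\label{t:one}
With SCF, for every $n$, one algorithm attains every $\eta<\eS$.
\end{theorem}
\begin{IEEEproof}
Use the graded-threshold rule of \eqref{eq:ropt}. Split the horizon into $n!$ nearly equal blocks, one for each order of the agents. Let $\delta=T^{-1/8}$.

At the start of a block, an agent in position $k<n$ runs up to $\lceil T^{1/4}\rceil$ trials. In a trial it stores a fresh item and compares the next $\lceil T^{1/2}\rceil$ items with it. If the fraction of better items is within $2\delta$ of $q_k$, it keeps this reference for the block. The $O(T^{3/4})$ items that arrive during trials are assigned arbitrarily.

By Hoeffding's inequality, all estimates are accurate to within $\delta$ w.h.p. Each fresh reference has its quantile within $\delta$ of $1-q_k$ with probability at least $\delta$. Hence w.h.p.\ every agent finds a reference whose quantile is within $3\delta$ of its target.

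For the rest of the block, the first agent who prefers the new item to its reference receives it, and the last agent receives it otherwise. Each such decision differs from the ideal one with probability at most $3n\delta$. The algorithm thus tracks the graded-threshold rule. Now apply Lemmas~\ref{l:graded} and~\ref{l:opt}, Theorem~\ref{t:load}, and Lemma~\ref{l:track}.
\end{IEEEproof}

\section{Limits of Ordinal Algorithms}\label{sec:limit}
We now consider an arbitrary algorithm. Let $\mathcal F_{t-1}$ be generated by its random bits and the quantiles of the first $t-1$ items. Define the random curves
\begin{equation}
\bar G_i(p)=\frac1T\sum_{t=1}^T\Pr\{i\text{ gets }t,\ U_{i,t}>1-p\mid\mathcal F_{t-1}\}.
\end{equation}
They can differ greatly between agents. The next lemma shows that, however the agents are rescaled, their sum is essentially bounded by a profile of the relevant model.

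\begin{lemma}\label{l:agg}
Fix a realization. Let $w_i\ge0$ sum to one, let $\omega=\max_iw_i$, and put
\[
\Phi(s)=s\sum_i\bar G_i\bigl(\min\{1,w_i/s\}\bigr).
\]
There is a profile $\phi$ such that, for all $s>0$,
\begin{equation}\label{eq:agg}
\Phi(s)\le\phi(s)+\omega\bigl(2+\max\{0,\ln(s/\omega)\}\bigr).
\end{equation}
Under RF we can take $\phi=\phi_{\rm R}$. Under SCF we can take a threshold profile.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{a:agg}.
\end{IEEEproof}

\begin{theorem}\label{t:conv}
Let $\eta_*=\eR$ under RF and $\eta_*=\eS$ under SCF. For every $\eta>\eta_*$ and all sufficiently large $n$, no algorithm attains $\eta$ for $n$ agents.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{a:conv}.
\end{IEEEproof}

Theorems~\ref{t:rank}, \ref{t:one}, and~\ref{t:conv} determine the optimal factors.

\begin{remark}
The supremum of the factors attainable for every number of agents is exactly $\eR$ under RF and exactly $\eS$ under SCF. In each model, the optimal factor for $n$ agents is at least this constant and converges to it as $n\to\infty$.
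\end{remark}

\begin{remark}
The hard instances have atomless distributions, and the dominating allocation is integral. The failure probability that we prove is a positive constant depending on $n$. This rules out a w.h.p.\ guarantee, but we do not claim that the constant is large.
\end{remark}

\section{Numerical Results}\label{sec:num}
The decimals in this section are evaluations of \eqref{eq:J} and \eqref{eq:D}. No proof depends on them.

With the exponential integral $E_1$, we have $J(x)=1/x-\sum_{k\ge1}E_1(kx)$. This gives $J(0.520)\approx1.0006$ and $J(0.521)\approx0.9997$. Hence $x_0\approx0.5206$ and $\eR\approx0.7795$.

For single comparisons, $D(1)=D(2)=3/2$ and $D(3/2)\approx1.5080$. The maximum is about $1.508$ and lies near $\lambda=1.4$, so $\eS\approx0.663$. Simple exact bounds are
\[
1-1/e\le\eS\le2/3 .
\]
The upper bound comes from $D(1)$. The lower bound comes from Lemma~\ref{l:opt}, because $y=\mathbf 1_{(0,1]}$ gives a threshold profile with $\Lambda_\phi(1-1/e)=1$. Table~\ref{tab} compares the results with the earlier bounds.

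\begin{table}[h]
\centering
\caption{Optimal factor of Pareto efficiency}\label{tab}
\begin{tabular}{lcc}
\hline
Setting & Bounds of \cite{Benade22} & Optimal factor\\
\hline
RF, arbitrary $n$ & $[0.367,\,0.810]$ & $\eR\approx0.7795$\\
SCF, arbitrary $n$ & $[0.367,\,0.810]$ & $\eS\approx0.663$\\
RF, $n=2$ & $[0.367,\,0.810]$ & $(1+\sqrt5)/4$\\
\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:con}
We have found the best approximation to Pareto efficiency that an envy-free online algorithm can guarantee from ordinal feedback for an arbitrary number of agents. QM is optimal when ranks are available, and graded thresholds are optimal with one comparison per item. The two constants differ, so ranks are strictly more valuable in the worst case. The exact optimum for a fixed number of agents remains open, except for two agents with rank feedback.

\appendices

\section{Properties of the Load Function}\label{a:prop}
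The set $\{(u,s):\phi(s)\ge u\}$ is convex, so $\sigma$ is convex. Also $\sigma(0)=0$ and $\sigma(u)\ge u$. Hence $\sigma(u)/u$ is nondecreasing and at least $1$. Its average over $(0,u)$ is $\Lambda_\phi(u)/u$, which proves Property~\ref{p1}.

The function $H$ is a perspective of $\sigma$ and is therefore convex. It is nonincreasing because $\sigma(u)/u$ is nondecreasing. This proves Property~\ref{p2}.

A nondecreasing concave function that is constant on an interval is constant from there on. This proves Property~\ref{p3}.

\section{Proof of Theorem~\ref{t:load}}\label{a:load}
Suppose that a rule with curves $A_i$ improves every agent by more than $1/\eta$. Then it improves every agent by more than some $\rho>1/\eta$. By \eqref{eq:util} and continuity, there are $p_i\in(0,1)$ with $A_i(p_i)>\rho G_i(p_i)$. Write
\[
p_i=1-e^{-\alpha_i/s_i},\qquad u_i=\phi(s_i),\qquad m_i=\rho\alpha_iu_i/s_i .
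\]
By \eqref{eq:realize},
\[
m_i<A_i(p_i)\le p_i<\alpha_i/s_i,
\]
so $u_i<1/\rho<\eta$. Since $\Lambda_\phi(\eta)$ is finite, $\sigma$ is finite on $(0,\eta)$. Thus $u_i>0$, and Property~\ref{p3} gives $\sigma(u_i)=s_i$. With $w_i=1/u_i$ we obtain
\begin{equation}\label{eq:ids}
\rho\alpha_i=m_iH(w_i),\qquad \rho\alpha_i/s_i=m_iw_i .
\end{equation}

Order the agents so that $w_1\le\dots\le w_n$, and put $M_k=m_1+\dots+m_k$ and $M_0=0$. Inequality \eqref{eq:border} for the first $k$ agents gives
\[
M_k<1-\exp\Bigl(-\sum_{i\le k}\alpha_i/s_i\Bigr).
\]
So $M_n<1$. Setting $w^*(m)=\rho/(1-m)$ and using \eqref{eq:ids},
\[
\Delta_k:=\sum_{i\le k}m_iw_i-\int_0^{M_k}w^*(m)\,dm\ge0 .
\]

We now use the standard argument for weak majorization. All $w_i$ and $w^*(m)$ exceed $1/\eta$, so they lie in an open interval on which $H$ is finite. Let $d_i$ be the right derivative of $H$ at $w_i$. By Property~\ref{p2}, $d_1\le\dots\le d_n\le0$ and
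\[
H(w_i)\le H(w^*(m))+d_i\bigl(w_i-w^*(m)\bigr).
\]
Integrate this over $[M_{i-1},M_i]$ and sum over $i$. Using \eqref{eq:ids} and summation by parts,
\begin{align*}
\rho&\le\int_0^{M_n}H(w^*(m))\,dm+d_n\Delta_n-\sum_{i<n}(d_{i+1}-d_i)\Delta_i\\
&\le\rho\int_0^1\frac{\sigma((1-m)/\rho)}{1-m}\,dm=\rho\,\Lambda_\phi(1/\rho).
\end{align*}
But Property~\ref{p1} gives $\Lambda_\phi(1/\rho)\le1/(\rho\eta)<1$, a contradiction.

\section{Proof of Lemma~\ref{l:track}}\label{a:track}
Let $\mu_i$ be the expected utility of agent $i$ under the rule. Since $F_i$ is not a point mass, \eqref{eq:util} and $G_i(p)>p/n$ give $\mu_i>E[v_i]/n$. By symmetry, the expected value per item of agent $i$ for any other bundle is
\[
\frac{E[v_i]-\mu_i}{n-1}<\mu_i .
\]
Tracking therefore gives envy-freeness w.h.p.

The expected-utility vectors of all rules form a convex set. It is disjoint from the open convex set $\{x:x_i>\mu_i/\eta\text{ for all }i\}$. Separation gives a nonzero vector $\theta\ge0$ with
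\[
E\bigl[\max_i\theta_iv_i\bigr]\le\frac1\eta\sum_i\theta_i\mu_i .
\]
Any fractional allocation of the realized items has $\theta$-weighted utility at most $\sum_t\max_i\theta_iv_{i,t}$. By the law of large numbers and tracking, this is w.h.p.\ less than $\sum_i\theta_iV_i/\eta'$.

\section{Proof of Lemma~\ref{l:opt}}\label{a:opt}
Write $a=a_\lambda$ and $f=f_\lambda$, and let
\[
B(\lambda)=\int_0^\infty a(t)f(t)\,dt,\qquad C(\lambda)=\int_0^\infty tf(t)\,dt .
\]
Since $a(t)+\lambda t=a'(t)$, integration by parts and the substitution $w=e^t-1$ give
\begin{equation}\label{eq:BC}
B+\lambda C=\int_0^\infty\lambda e^ta'e^{-a}\,dt=\lambda+\int_0^\infty f=(1+\lambda)D .
\end{equation}

\subsection{A Lower Bound for Every Threshold Profile}
For all $t,y\ge0$,
\[
a(t)+\lambda y-\lambda e^t(1-e^{-y})=\lambda\bigl(e^{t-y}-1-(t-y)\bigr)\ge0 .
\]
Let $\phi$ be as in \eqref{eq:tp}, and suppose $\sigma(u)<\infty$. By Fubini's theorem,
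\[
\Lambda_\phi(u)=\int_0^{\sigma(u)}\ln\frac{u}{\phi(s)}\,ds .
\]
Define $t(s)\ge0$ by $\phi(s)=ue^{-a(t(s))}$. Using $\int y\le1$, the pointwise inequality above, and \eqref{eq:BC},
\begin{align}
\Lambda_\phi(u)+\lambda&\ge\int_0^{\sigma(u)}\bigl[a(t(s))+\lambda y(s)\bigr]ds\notag\\
&\ge\int_0^{\sigma(u)}\lambda e^{t(s)}\phi'(s)\,ds\notag\\
&=u\int_0^\infty\lambda e^ta'e^{-a}\,dt=u(1+\lambda)D(\lambda).\label{eq:dual}
\end{align}
The resulting inequality holds for all $u>0$. Indeed, $\Lambda_\phi(u)=\infty$ if $u>\sup\phi$, and the case $u=\sup\phi$ follows by a limit.

\subsection{A Profile with Equality}
Integration by parts gives
\begin{align*}
C(1)&=1+\int_0^\infty\frac{e^{-w}}{1+w}\,dw>\frac32,\\
C(2)&=\frac54+\frac12\int_0^\infty\frac{e^{-2w}}{1+w}\,dw<\frac32,
\end{align*}
where the first bound is Jensen's inequality. Since $D(1)=D(2)=3/2$, \eqref{eq:BC} shows that the continuous function $B-C$ changes sign on $[1,2]$. Choose $\lambda^*\in(1,2)$ with $B=C=D$, and let $\eta_0=1/D(\lambda^*)$.

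For $\lambda=\lambda^*$, put $r(z)=\eta_0\int_z^\infty f$. Then $\int r=\eta_0C=1$. The profile $\phi_r$ has slope $1-e^{-z}$ at $s=r(z)$, and $(1-e^{-t})f=a'e^{-a}$. Hence
\[
\phi_r(r(z))=\eta_0\int_z^\infty(1-e^{-t})f(t)\,dt=\eta_0e^{-a(z)} .
\]
It follows that
\[
\Lambda_{\phi_r}(\eta_0)=\int_0^\infty r(z)a'(z)\,dz=\eta_0B=1 .
\]

Applying \eqref{eq:dual} to $\phi_r$ with $u=\eta_0$ gives $D(\lambda)\le1/\eta_0$ for every $\lambda$. Thus $\eta_0=\eS$. Applying \eqref{eq:dual} to any threshold profile, with $u=\eS$ and $\lambda=\lambda^*$, gives $\Lambda_\phi(\eS)\ge1$.

\section{Proof of Lemma~\ref{l:agg}}\label{a:agg}
Let $q_i\in[0,1]$ and $L=\sum_iq_i$. Replacing one factor at a time,
\[
e^{-L}-\prod_i(1-q_i)\le\sum_i\frac{q_i^2}2e^{q_i-L}\le\frac e2Le^{-L}\max_iq_i .
\]
Therefore
\begin{equation}\label{eq:poi}
1-\prod_i(1-q_i)\le1-e^{-L}+\max_iq_i .
\end{equation}
Given $\mathcal F_{t-1}$, the decision on item $t$ is a rule. Under RF, \eqref{eq:border} and \eqref{eq:poi} immediately give $\Phi(s)\le\phi_{\rm R}(s)+\omega$.

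Under SCF, condition on $\mathcal F_{t-1}$. Let $1-q_i$ be the quantile of the reference of agent $i$, with $q_i=1$ if there is none. Let $b_i$ be the probability that $i$ gets the item and its quantile exceeds $1-q_i$. Let $b_i'$ be the probability that $i$ gets it otherwise. The decision depends only on the comparisons, so the curves of this round satisfy
\[
G_i(p)\le b_i\min\{1,p/q_i\}+b_i'p .
\]
With $I(z)=\{i:w_i/q_i>z\}$, it follows that
\begin{align*}
s\sum_iG_i(\min\{1,w_i/s\})&\le\omega+\sum_ib_i\min\{s,w_i/q_i\}\\
&=\omega+\int_0^s\sum_{i\in I(z)}b_i\,dz .
\end{align*}

Put $y_t(z)=\sum_{i\in I(z)}q_i$. This function is nonincreasing, and its integral is $\sum_iw_i=1$. Every $i\in I(z)$ has $q_i\le\min\{1,\omega/z\}$. So \eqref{eq:border} and \eqref{eq:poi} give
\[
\sum_{i\in I(z)}b_i\le1-e^{-y_t(z)}+\min\{1,\omega/z\}.
\]
Integrate over $z$ and average over $t$. By concavity of $1-e^{-y}$, inequality \eqref{eq:agg} holds for the threshold profile with $y=\frac1T\sum_ty_t$.

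\section{Proof of Theorem~\ref{t:conv}}\label{a:conv}
Fix $\eta'$ with $\eta_*<\eta'<\min\{\eta,1\}$. Choose $\kappa>0$ and an integer $K$ so that the numbers $u_k=\eta'e^{-k\kappa}$ satisfy
\begin{equation}\label{eq:grid}
u_2-u_{K+1}>\eta_* .
\end{equation}
Let $\Gamma=3/u_K$. We take $n$ large in terms of these constants and $\eta$, then $\delta>0$ small in terms of $n$, and finally let $T\to\infty$. Suppose that an algorithm attains $\eta$.

\subsection{Candidate Thresholds}
The algorithm sees only comparisons of quantiles. Hence the joint law of the quantiles and the allocation is the same for all distributions. If all values are uniform on $[2/3,1]$, envy-freeness forces every bundle to have at most $3T/(2n)$ items. So this bound holds w.h.p.\ for every instance.

Let $P$ be the set of positive multiples of $n^{-2}$ below $1$. By Azuma's inequality and the law of large numbers, the following hold w.h.p.
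\begin{enumerate}
\item $\bar G_i(1)\le2/n$ for all $i$.
\item For all $i$ and $p\in P$, agent $i$ gets at most $(\bar G_i(p)+\delta)T$ items whose quantile exceeds $1-p$.
\item For every $(p_i)\in P^n$ and every order of the agents, consider giving each item to the first agent with $U_{i,t}>1-p_i$. Then agent $i$ gets at least a fraction $p_i\prod_{j\text{ before }i}(1-p_j)-\delta$ of the items.
\end{enumerate}
Fix such a realization. For $1\le k\le K$, let $p_i(k)$ be the least $p\in P$ with $\bar G_i(p)\le u_kp$. By 1), it exists and is at most $\Gamma/n$. Minimality of $p_i(k)$ and monotonicity of $\bar G_i$ give
\begin{equation}\label{eq:below}
\bar G_i(p)\ge u_kp-n^{-2}\qquad\text{for }0\le p\le p_i(k).
\end{equation}

\subsection{Assigning Agents to Classes}
We claim that there are $x_{ik}\ge0$ with
\begin{equation}\label{eq:lp}
\sum_kx_{ik}=1\ \ \text{for all }i,\qquad\sum_ix_{ik}p_i(k)\le\kappa\ \ \text{for all }k .
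\end{equation}
Suppose not. By linear programming duality, there are prices $\pi_k\ge0$ summing to one such that
\[
c_i=\min_k\pi_kp_i(k)\qquad\text{satisfy}\qquad c=\sum_ic_i>\kappa .
\]
In particular, all $\pi_k$ are positive. Put $w_i=c_i/c$ and $s_k=\pi_k/c$. Then
\[
\omega\le\frac{\Gamma}{\kappa n},\qquad\kappa\sum_ks_k<1,\qquad\frac{w_i}{s_k}\le p_i(k).
\]

Summing \eqref{eq:below} over the agents gives $\Phi(s_k)\ge u_k-1/(\kappa n)$. Let $\phi$ be the profile from Lemma~\ref{l:agg}. The error in \eqref{eq:agg} tends to zero as $n\to\infty$, uniformly for $s\le1/\kappa$. So for large $n$ we have $\phi(s_k)\ge u_{k+1}$ for all $k$. Thus $\sigma\le s_k$ on $(0,u_{k+1}]$, the value $\Lambda_\phi(u_2)$ is finite, and
\[
\Lambda_\phi(u_2)-\Lambda_\phi(u_{K+1})\le\kappa\sum_{k=1}^{K-1}s_k<1 .
\]

On the other hand, $\Lambda_\phi(\eta_*)\ge1$ by the proof of Theorem~\ref{t:rank} or by Lemma~\ref{l:opt}. Property~\ref{p1} and \eqref{eq:grid} then give
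\begin{align*}
\Lambda_\phi(u_2)-\Lambda_\phi(u_{K+1})&\ge(u_2-u_{K+1})\frac{\Lambda_\phi(u_2)}{u_2}\\
&\ge\frac{u_2-u_{K+1}}{\eta_*}>1 .
\end{align*}
This contradiction proves the claim.

We round as in \cite{LST90}. A vertex of \eqref{eq:lp} has at most $n+K$ positive coordinates, so it splits at most $K$ agents. Put each agent $i$ in a class $k_i$ with $x_{ik_i}>0$, and let $p_i=p_i(k_i)$. In each class the numbers $p_i$ sum to at most $\kappa+K\Gamma/n$. Order the agents by increasing class. Since every $p_j\le\Gamma/n$,
\[
\prod_{j\text{ before }i}(1-p_j)\ge(1-\epsilon_n)e^{-k_i\kappa},
\]
where $\epsilon_n\to0$ depends only on $n$ and the fixed constants.

\subsection{The Dominated Instance}
Consider the instance with
\begin{equation}\label{eq:inst}
F_i^{-1}(u)=(1-\delta)\mathbf 1\{u>1-p_i\}+\delta u .
\end{equation}
By 2) and the definition of $p_i$, the algorithm gives
\[
V_i/T\le\eta'e^{-k_i\kappa}p_i+2\delta .
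\]
By 3), allocating in class order gives agent $i$ a utility per item of at least
\[
(1-\delta)\bigl[(1-\epsilon_n)e^{-k_i\kappa}p_i-\delta\bigr].
\]
Take $n$ large enough that $(1-\epsilon_n)/\eta'>1/\eta$. Since $p_i\ge n^{-2}$, a small enough $\delta$ makes this utility exceed $V_i/(\eta T)$ for every agent.

Thus w.h.p.\ the allocation fails to be $\eta$-Pareto efficient for at least one of the fewer than $n^{2n}$ instances \eqref{eq:inst} with $(p_i)\in P^n$. This family does not depend on $T$. Hence one fixed instance fails with probability at least $n^{-2n}/2$ for infinitely many $T$, contradicting the assumption that the algorithm attains $\eta$.

\end{document}
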